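\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\mb}{\mathbf}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\MAR}{\mathrm{MAR}}
\newcommand{\err}{\rho_{\mathrm{error}}}

\begin{document}

\title{Support Recovery with Orthogonal Matching Pursuit:\\ Exact Noise Thresholds and the Optimal Order of the Error Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orthogonal matching pursuit (OMP) is a standard method for locating the nonzero entries of a $K$-sparse signal from noisy linear measurements. We determine its worst-case performance under the restricted isometry property in two regimes. For exact support recovery, we find the precise threshold on the product of the signal-to-noise ratio (SNR) and the minimum-to-average ratio (MAR), for every $K$ and every isometry constant $\delta_{K+1}<1/\sqrt{K+1}$. We also find the precise threshold on the smallest nonzero magnitude. This closes the gap between the known sufficient and necessary conditions. For approximate recovery, we prove that $K$ iterations miss at most a fraction $9\delta_{2K}+14/(\SNR\cdot\MAR)$ of the support, and that for large $K$ both terms are optimal up to absolute constants. The same argument shows that, without noise, OMP recovers every $K$-sparse signal in fewer than $(1+\varepsilon)K$ iterations when $\delta_{2K}<\varepsilon/13$ and $0<\varepsilon\le1$. The previous uniform guarantee with an isometry constant independent of $K$ required about $2.8K$ iterations.
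\end{abstract}

\section{Introduction}

Let $\mb x\in\mathbb R^n$ have exactly $K$ nonzero entries, and suppose that we observe
\begin{equation}
\mb y=\bPhi\mb x+\mb v,
\end{equation}
where $\bPhi\in\mathbb R^{m\times n}$ is known and $\mb v$ is an arbitrary noise vector. A basic task in compressed sensing is to find the support $\cT$ of $\mb x$. Orthogonal matching pursuit (OMP)~\cite{pati} builds an estimate of $\cT$ greedily, as shown in Table~\ref{tab:omp}. Unless stated otherwise, it is run for $K$ iterations, ties are broken arbitrarily, and the columns $\phi_i$ of $\bPhi$ are not assumed to be normalized.

\begin{table}[h]
\centering
\caption{Orthogonal Matching Pursuit}\label{tab:omp}
\begin{tabular}{ll}
\hline
Start & $\cT^0=\emptyset$ and $\mb r^0=\mb y$.\\
For $k=1,2,\dots$ & Add to $\cT^{k-1}$ an index $i\notin\cT^{k-1}$ maximizing $|\langle\phi_i,\mb r^{k-1}\rangle|$, to obtain $\cT^k$.\\
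& Let $\mb x^k$ minimize $\|\mb y-\bPhi\mb u\|_2$ over $\mb u$ supported in $\cT^k$.\\
& Put $\mb r^k=\mb y-\bPhi\mb x^k$.\\
\hline
\end{tabular}
\end{table}

The isometry constant $\delta_s$ of $\bPhi$~\cite{candes} is the least $\delta\ge0$ such that
\[
(1-\delta)\|\mb u\|_2^2\le\|\bPhi\mb u\|_2^2\le(1+\delta)\|\mb u\|_2^2
\]
whenever $\mb u$ has at most $s$ nonzero entries. With $x_{\min}:=\min_{i\in\cT}|x_i|$, we follow~\cite{fletcher,wang} and put
\[
\SNR:=\frac{\|\bPhi\mb x\|_2^2}{\|\mb v\|_2^2},\qquad
\MAR:=\frac{Kx_{\min}^2}{\|\mb x\|_2^2},\qquad
\err:=\frac{|\cT^K\setminus\cT|}{K}.
\]

One line of work concerns exact recovery. Wang~\cite{wang} proved that $\cT^K=\cT$ if $\delta:=\delta_{K+1}<1/(\sqrt K+1)$ and
\begin{equation}\label{eq:wang}
\sqrt{\SNR\cdot\MAR}>\frac{2\sqrt K(1+\delta)}{1-(\sqrt K+1)\delta},
\end{equation}
and showed that the SNR has to grow linearly in $K$. Mo~\cite{mo} identified $\delta<1/\sqrt{K+1}$ as the sharp range in the absence of noise. In that range, for $\|\mb v\|_2\le\epsilon$ and the stopping rule $\|\mb r^k\|_2\le\epsilon$, Wen, Zhou, Wang, Tang and Mo~\cite{wen} proved that $x_{\min}>2\epsilon/(1-\sqrt{K+1}\,\delta)$ is sufficient. They also proved that $x_{\min}\ge\sqrt{1-\delta}\,\epsilon/(1-\sqrt{K+1}\,\delta)$ is necessary in the worst case. The weakest sufficient condition of this kind known to us is that of Liu, Fang and Liu~\cite{liu} (see~\cite{liwen} for a block version):
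\begin{equation}\label{eq:liu}
x_{\min}>\left(\frac1{\sqrt{1-\delta}}+\frac{\sqrt{1+\delta}}{1-\sqrt{K+1}\,\delta}\right)\epsilon .
\end{equation}
These sufficient and necessary conditions do not meet.

A second line of work keeps the isometry constant and the SNR independent of $K$. With $\kappa:=\max_i|x_i|/x_{\min}$, the guarantee of~\cite{wang} reads
\begin{equation}\label{eq:wang2}
\err\le C\kappa^2\delta_{2K}^{1/2}\quad\text{if}\quad\SNR\ge\kappa^2\delta_{2K}^{-3/2},
\end{equation}
and that paper asks for a bound free of the largest magnitude. (A later claim in~\cite{lu} is discussed in Remark~\ref{rem:approx}.) Closely related is the number of iterations that OMP needs without noise. Zhang~\cite{zhang} proved that $30K$ iterations suffice if $\delta_{31K}<1/3$. Wang and Shim~\cite{wangshim} reduced the number to $\lceil2.8K\rceil$ for a sufficiently small isometry constant, and their bound tends to $(4\ln2)K$ as that constant tends to zero. Livshitz and Temlyakov~\cite{lt} reached $\lceil(1+\varepsilon)K\rceil$ iterations, but only under assumptions on the coefficients, such as randomness or bounded $\kappa$.

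This paper makes three contributions.
\begin{enumerate}[i)]
\item For all $K$ and all $\delta_{K+1}<1/\sqrt{K+1}$, we replace \eqref{eq:wang} and \eqref{eq:liu} by exact thresholds. Above them OMP always succeeds, and at every value below them it fails on some instance (Theorems~\ref{thm:suff} and~\ref{thm:nec}, Corollary~\ref{cor:stop}).
\item We prove, with no condition on the signal or the noise, that
\[
\err\le9\delta_{2K}+\frac{14}{\SNR\cdot\MAR},
\]
and we give a lower bound of the same order (Theorems~\ref{thm:approx} and~\ref{thm:lower}).
\item We prove that $(1+O(\delta_{2K}))K$ iterations recover every $K$-sparse signal from noiseless data when $\delta_{2K}<1/13$. The excess over $K$ is of optimal order (Theorems~\ref{thm:lower} and~\ref{thm:iter}).
\end{enumerate}

Section~\ref{sec:pre} collects notation and two standard lemmas. Sections~\ref{sec:exact} and~\ref{sec:approx} treat exact and approximate recovery, and Section~\ref{sec:con} concludes. The appendices contain the extremal examples and one elementary computation.

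\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
A prime denotes transposition, and $\|\cdot\|$ is the Euclidean norm of a vector or the spectral norm of a matrix. For an index set $\cS$, we write $\mb x_\cS$ and $\bPhi_\cS$ for the corresponding entries and columns. The orthogonal projection onto the range of $\bPhi_\cS$ is $\mb P_\cS$, and $\mb P_\cS^\perp:=\mb I-\mb P_\cS$. We put
\[
\Gamma^k:=\cT\setminus\cT^k,\qquad\lambda_k:=\|\bPhi'\mb r^k\|_\infty .
\]
The residual is
\begin{equation}\label{eq:res}
\mb r^k=\mb P_{\cT^k}^\perp\mb y=\mb P_{\cT^k}^\perp(\bPhi_{\Gamma^k}\mb x_{\Gamma^k}+\mb v).
\end{equation}
It is orthogonal to the selected columns, so the column selected next has absolute correlation $\lambda_k$ with it. An index outside $\cT$ is called \emph{wrong}. We set $\SNR=\infty$ when $\mb v=\mb0$. The definitions give $\MAR\le1$ and
\begin{equation}\label{eq:snrmar}
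\SNR\cdot\MAR=\frac{\|\bPhi\mb x\|^2}{\|\mb x\|^2}\cdot\frac{Kx_{\min}^2}{\|\mb v\|^2}\le(1+\delta_K)\frac{Kx_{\min}^2}{\|\mb v\|^2}.
\end{equation}

\subsection{Lemmas}
In both lemmas, $\cS$ and $\cU$ are disjoint, $\delta_{|\cS|+|\cU|}\le\delta<1$, and $\mb B:=\mb P_\cS^\perp\bPhi_\cU$.

\begin{lemma}[{cf.~\cite[Lemma 5]{cai}}]\label{lem:rip}
We have $\|\mb B'\mb B-\mb I\|\le\delta$. In particular, $\|\mb B\|\le\sqrt{1+\delta}$, and $\|\bPhi_{\cU_1}'\mb P_\cS^\perp\bPhi_{\cU_2}\|\le\delta$ for disjoint $\cU_1,\cU_2\subseteq\cU$.
\end{lemma}
\begin{IEEEproof}
First, $\|\mb B\mb u\|^2\le\|\bPhi_\cU\mb u\|^2\le(1+\delta)\|\mb u\|^2$. Second, $\mb B\mb u=\bPhi_\cU\mb u-\bPhi_\cS\mb w$ for some $\mb w$, so $\|\mb B\mb u\|^2\ge(1-\delta)\|\mb u\|^2$. The last matrix in the statement is a submatrix of $\mb B'\mb B-\mb I$.
\end{IEEEproof}

\begin{lemma}\label{lem:energy}
With $\mb c:=\bPhi_\cU'\mb P_\cS^\perp\mb y$,
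\[
\frac{\|\mb c\|^2}{1+\delta}\le\|\mb P_\cS^\perp\mb y\|^2-\|\mb P_{\cS\cup\cU}^\perp\mb y\|^2\le\frac{\|\mb c\|^2}{1-\delta}.
\]
\end{lemma}
\begin{IEEEproof}
The matrix $\mb P_{\cS\cup\cU}-\mb P_\cS$ is the orthogonal projection onto the range of $\mb B$. Hence the middle expression equals $\mb c'(\mb B'\mb B)^{-1}\mb c$, and Lemma~\ref{lem:rip} applies.
\end{IEEEproof}

\section{Exact Support Recovery via OMP under Noise}\label{sec:exact}

\subsection{Main Results}
Throughout this section, $K\ge1$ and $0\le\delta<1/\sqrt{K+1}$. For $1\le s\le K$, define
\begin{equation}\label{eq:A}
A_s:=\max_{-1\le t\le1}\frac{\sqrt{(1+1/s)(1+\delta t)}}{1+\delta t-\delta\sqrt{s(1-t^2)}},\qquad
W_K:=\frac{\sqrt{K+1}-\delta}{1-\sqrt{K+1}\,\delta}.
\end{equation}
By the Cauchy--Schwarz inequality, the denominator in $A_s$ is at least $1-\sqrt{s+1}\,\delta>0$. The two thresholds are
\begin{equation}\label{eq:thresholds}
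\Lambda_K:=\max\{A_1,A_K\},\qquad
\Theta_K:=\max\left\{W_K,\ \sqrt{K(1+\delta)}\,\Lambda_{K-1}\right\},
\end{equation}
with the convention $\Lambda_0:=0$. They depend only on $K$ and $\delta$.

\begin{theorem}[Sufficient Condition]\label{thm:suff}
Let $\delta_{K+1}\le\delta$. Then $\cT^K=\cT$ whenever
\begin{equation}\label{eq:suff}
\sqrt{\SNR\cdot\MAR}>\Theta_K\qquad\text{or}\qquad x_{\min}>\Lambda_K\|\mb v\|.
\end{equation}
\end{theorem}

Neither threshold can be lowered, for any $K$ or $\delta$.

\begin{theorem}[Necessary Condition]\label{thm:nec}
For every $\theta\in(0,\Theta_K)$ there are a matrix with $\delta_{K+1}=\delta$, a $K$-sparse signal and a noise vector with $\sqrt{\SNR\cdot\MAR}=\theta$, such that $\cT^K\ne\cT$ however ties are broken. For every $\theta\in(0,\Lambda_K)$, the same holds with $x_{\min}=\theta\|\mb v\|$ in place of $\sqrt{\SNR\cdot\MAR}=\theta$.
\end{theorem}
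\begin{IEEEproof}
The examples are constructed in Appendix~\ref{app:nec}.
\end{IEEEproof}

The next lemma explains why only the extreme values of $s$ occur in \eqref{eq:thresholds}. It also locates $A_s$ in an explicit interval of length less than $0.22/s$. It is proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:A}
For $1\le s\le r\le K$ we have $A_s\le\Lambda_r$, and
\begin{equation}\label{eq:Abounds}
\frac{\sqrt2-1}{s}\le A_s-\frac1{1-\sqrt{s+1}\,\delta}\le\frac5{8s}.
\end{equation}
\end{lemma}

\begin{remark}\
\begin{enumerate}[i)]
\item By \eqref{eq:Abounds},
\[
\Lambda_K\le\frac58+\frac1{1-\sqrt{K+1}\,\delta},\qquad
\Theta_K\le\frac{13}8\cdot\frac{\sqrt{K(1+\delta)}}{1-\sqrt{K+1}\,\delta}.
\]
So the conditions in \eqref{eq:suff} are strictly weaker than \eqref{eq:wang} and \eqref{eq:liu}, respectively, for all admissible $K$ and $\delta$. The stopping rule used with \eqref{eq:liu} is treated in Section~\ref{sec:stop}.
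\item At $\delta=0$ the threshold on $\SNR\cdot\MAR$ is $2K$. The bounds of~\cite{wang} place it between $K$ and $4K$.
\item For $\delta>0$, all examples in this paper can be given fewer rows than columns. Take the direct sum with a sufficiently wide matrix whose isometry constant is at most $\delta$, and pad $\mb x$ and $\mb v$ with zeros. The added columns are orthogonal to the residuals and do not affect the selections considered.
\end{enumerate}
\end{remark}

\subsection{Proof of Theorem~\ref{thm:suff}}
As in~\cite{mo,wen}, we work in the plane spanned by the remaining signal and one wrong coordinate. The difference is that we do not estimate the signal and noise terms separately. Both involve the same entry of a Gram matrix, and we keep that entry as a parameter.

\begin{proposition}\label{prop:step}
Let $\delta_{K+1}\le\delta$, $0\le k<K$ and $\cT^k\subseteq\cT$. If iteration $k+1$ selects a wrong index, then $x_{\min}\le A_{K-k}\|\mb v\|$. If in addition $k=0$, then $\sqrt{\SNR}\le W_K$.
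\end{proposition}

\begin{IEEEproof}
Let $j$ be the wrong index, $\Gamma:=\Gamma^k$ and $s:=|\Gamma|=K-k$. Put
\[
\mb B:=\mb P_{\cT^k}^\perp[\bPhi_\Gamma,\ \pm\phi_j],\qquad\mb G:=\mb B'\mb B,\qquad\mb c:=\mb B'\mb r^k,
\]
with the sign chosen so that $c_{s+1}\ge0$. The selection rule gives $c_{s+1}=\|\mb c\|_\infty$, and Lemma~\ref{lem:rip} gives $\|\mb G-\mb I\|\le\delta$.

Let $\mb u\in\mathbb R^{s+1}$ be $\mb x_\Gamma/\|\mb x_\Gamma\|$ followed by a zero, and let $\mb e$ be the last coordinate vector. The vectors
\begin{equation}\label{eq:ab}
\mb a:=\frac{\mb u-\sqrt s\,\mb e}{\sqrt{s+1}},\qquad\mb b:=\frac{\sqrt s\,\mb u+\mb e}{\sqrt{s+1}}
\end{equation}
are orthonormal, and $\mb u=(\mb a+\sqrt s\,\mb b)/\sqrt{s+1}$. Since $\mb u'\mb c\le\|\mb u\|_1\|\mb c\|_\infty\le\sqrt s\,c_{s+1}$, we have $\mb a'\mb c\le0$. By \eqref{eq:res}, $\mb c=\|\mb x_\Gamma\|\mb G\mb u+\mb B'\mb v$. Therefore
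\begin{equation}\label{eq:key}
\|\mb v\|\ge\|\mb x_\Gamma\|\,\frac{\mb a'\mb G\mb u}{\|\mb B\mb a\|}.
\end{equation}

\emph{General iteration.} Write $\|\mb B\mb a\|^2=\mb a'\mb G\mb a=1+\delta t$ with $|t|\le1$. The vector $(\mb G-\mb I)\mb a$ has norm at most $\delta$ and component $\delta t$ along $\mb a$. Hence $|\mb b'\mb G\mb a|\le\delta\sqrt{1-t^2}$, and
\[
\frac{\mb a'\mb G\mb u}{\|\mb B\mb a\|}\ge\frac{1+\delta t-\delta\sqrt{s(1-t^2)}}{\sqrt{(s+1)(1+\delta t)}}\ge\frac1{\sqrt s\,A_s}.
\]
As $\|\mb x_\Gamma\|\ge\sqrt s\,x_{\min}$, the first claim follows from \eqref{eq:key}.

\emph{First iteration.} Here $s=K$ and $\|\bPhi\mb x\|=\|\mb x\|\,\|\mb B\mb u\|$. Thus \eqref{eq:key} bounds $1/\sqrt{\SNR}$ from below by the cosine of the angle between $\mb B\mb a$ and $\mb B\mb u$. We estimate this cosine by a form of Wielandt's inequality (cf.~\cite[Sec.~7.4]{horn}), whose proof we include. With $\gamma:=\mb a'\mb u=1/\sqrt{K+1}>\delta$,
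\[
P:=\|\mb B(\mb a+\mb u)\|^2\ge2(1-\delta)(1+\gamma),\qquad
Q:=\|\mb B(\mb a-\mb u)\|^2\le2(1+\delta)(1-\gamma).
\]
We have $4\mb a'\mb G\mb u=P-Q>0$ and $4\|\mb B\mb a\|\|\mb B\mb u\|\le P+Q$. The ratio $(P-Q)/(P+Q)$ increases with $P$ and decreases with $Q$, so
\[
\frac1{\sqrt{\SNR}}\ge\frac{\mb a'\mb G\mb u}{\|\mb B\mb a\|\|\mb B\mb u\|}\ge\frac{P-Q}{P+Q}\ge\frac{\gamma-\delta}{1-\gamma\delta}=\frac1{W_K}.
\]
This is the second claim.
\end{IEEEproof}

To prove Theorem~\ref{thm:suff}, suppose that the first wrong selection occurs at iteration $k+1\le K$. Proposition~\ref{prop:step} and Lemma~\ref{lem:A} give $x_{\min}\le\Lambda_K\|\mb v\|$. If $k=0$, then $\sqrt{\SNR\cdot\MAR}\le\sqrt{\SNR}\le W_K$. If $k\ge1$, then $x_{\min}\le\Lambda_{K-1}\|\mb v\|$, and \eqref{eq:snrmar} gives $\sqrt{\SNR\cdot\MAR}\le\sqrt{K(1+\delta)}\,\Lambda_{K-1}$. So both conditions in \eqref{eq:suff} fail, which proves the theorem.

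\subsection{Residual-Based Stopping}\label{sec:stop}
When the noise level is known instead of $K$, one must also rule out stopping too early. The term $2/\sqrt{1-\delta}$ that does so is known; see, e.g.,~\cite{chenge}.

\begin{corollary}\label{cor:stop}
Let $\delta_{K+1}\le\delta$ and $\|\mb v\|\le\epsilon$, and stop OMP at the first $k\ge0$ with $\|\mb r^k\|\le\epsilon$. The output is $\cT$ if
\[
x_{\min}>\max\left\{\Lambda_K,\frac2{\sqrt{1-\delta}}\right\}\epsilon .
\]
For each $K$ and $\delta$, no smaller factor has this property.
\end{corollary}
\begin{IEEEproof}
By Theorem~\ref{thm:suff}, the first $K$ selections are correct. By \eqref{eq:res} and Lemma~\ref{lem:rip}, $\|\mb r^k\|\ge\sqrt{1-\delta}\,x_{\min}-\epsilon>\epsilon$ for $k<K$, whereas $\|\mb r^K\|\le\epsilon$.

Theorem~\ref{thm:nec} with $\epsilon=\|\mb v\|$ shows that the factor cannot be less than $\Lambda_K$. For the other term, let $\bPhi=\sqrt{1-\delta}\,\mb I$, let the nonzero entries of $\mb x$ equal one, and let $\epsilon=\sqrt{1-\delta}/2$. Let $\mb v$ have a single nonzero entry, equal to $-\epsilon$ and located in $\cT$. Then $x_{\min}=2\epsilon/\sqrt{1-\delta}$ and $\|\mb r^{K-1}\|=\epsilon$, so OMP stops too early.
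\end{IEEEproof}

For $\delta>0$, both terms of the maximum are strictly smaller than the factor in \eqref{eq:liu}.

\section{Approximate Support Recovery via OMP under Noise}\label{sec:approx}

A guarantee of exact recovery forces $\delta_{K+1}\to0$ and $\SNR\to\infty$ as $K$ grows. If both are held fixed, the question is what fraction of the support can be lost.

\begin{theorem}\label{thm:approx}
For every $\bPhi$, every $K$-sparse $\mb x$ with $\bPhi\mb x\neq\mb0$ and every $\mb v$,
\begin{equation}\label{eq:approx}
\err\le9\delta_{2K}+\frac{14}{\SNR\cdot\MAR}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:lower}
For each $\delta\in(0,1)$ there is $K_0(\delta)$ with the following property. For every $K\ge K_0(\delta)$ there are a matrix with $\|\bPhi'\bPhi-\mb I\|\le\delta$ and a signal with $K$ nonzero entries, all equal to one, such that OMP applied to $\mb y=\bPhi\mb x$ has $\err\ge\delta/10$, however ties are broken. In particular, OMP needs at least $(1+\delta/10)K$ iterations to recover this signal.
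\end{theorem}
\begin{IEEEproof}
The example is constructed in Appendix~\ref{app:lower}.
\end{IEEEproof}

\begin{theorem}\label{thm:iter}
Let $\mb v=\mb0$ and $0<\varepsilon\le1$. If
\[
\delta_{\lceil(1+\varepsilon)K\rceil}<\frac{\varepsilon}{8+5\varepsilon},
\]
then for every $K$-sparse $\mb x$ there is $k<(1+\varepsilon)K$ with $\mb x^k=\mb x$.
\end{theorem}

\begin{remark}\label{rem:approx}\
\begin{enumerate}[i)]
\item Since $\MAR\ge\kappa^{-2}$, the hypothesis of \eqref{eq:wang2} now gives $\err\le23\delta_{2K}$. The factor $\kappa^2$ is gone, and the exponent rises from $1/2$ to $1$. Inequality \eqref{eq:count2} below involves the signal only through $K$ and $x_{\min}$, which answers the question in~\cite{wang}.

\item The bound \eqref{eq:approx} has the optimal order. Given $\zeta\ge1$, take $\bPhi=\mb I_{2K}$, a signal with $K$ unit entries, and noise with $\lceil K/\zeta\rceil-1$ nonzero entries, located outside $\cT$ and slightly larger than one. Then $\SNR\cdot\MAR\ge\zeta$ and $\err\ge1/\zeta-1/K$. Let $\rho^*$ be the largest error rate subject to $\delta_{2K}\le\delta$ and $\SNR\cdot\MAR\ge\zeta$. For $K\ge\max\{K_0(\delta),2\zeta\}$, this example and Theorem~\ref{thm:lower} give $\rho^*\ge\max\{\delta/10,1/(2\zeta)\}$. Hence
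\[
\frac1{12}\left(\delta+\frac1\zeta\right)\le\rho^*\le14\left(\delta+\frac1\zeta\right).
\]

\item Lu and Wang~\cite{lu} state that, for fixed $\delta_{2K}$, a large enough SNR makes the error rate arbitrarily small. The last step of their proof drops a nonnegative term from an upper bound. Theorem~\ref{thm:lower} shows that the statement cannot hold, since an error rate of order $\delta_{2K}$ persists at infinite SNR.

\item With $\varepsilon=1$, Theorem~\ref{thm:iter} gives recovery in fewer than $2K$ iterations when $\delta_{2K}<1/13$. For comparison, \cite{wangshim} obtains $\lceil2.8K\rceil$ iterations when $\delta_{\lceil3.8K\rceil}\le2\cdot10^{-5}$. The results of~\cite{zhang,wangshim} do cover larger isometry constants than ours, at the price of more iterations.
\end{enumerate}
\end{remark}

The proofs in~\cite{lt,wang} compare the total decrease of the residual energy with $\|\mb x\|^2$. Losses incurred on large entries are then charged to small ones, which is how $\kappa$ enters. We instead count wrong selections at the scale at which they occur. Grouping iterations by scale is also central to~\cite{zhang,wangshim}, where the groups come from dyadic subsets of the support. Our groups are defined by the size of the correlations, and their relative width is only of order $\delta$.

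\subsection{Counting Wrong Selections}

\begin{proposition}\label{prop:count}
Run OMP for $J\ge1$ iterations, and let $N:=|\cT^J\setminus\cT|$. Suppose that $\delta_{K+N}\le\delta\le1/9$ and that $\lambda_k\ge\tau>0$ for $0\le k<J$. Then
\[
N\le5\delta J+3\delta K+\frac{3\|\mb v\|^2}{\tau^2}.
\]
\end{proposition}

\begin{IEEEproof}
We may assume $\delta>0$, as the case $\delta=0$ follows by taking a limit. All index sets below lie in $\cT\cup\cT^J$, which has $K+N$ elements. So Lemmas~\ref{lem:rip} and~\ref{lem:energy} apply with the constant $\delta$.

We divide the run into stages. Put $k_0:=0$. Given $k_l<J$, put $\tau_l:=\lambda_{k_l}$, and let $k_{l+1}$ be the least $k$ with $k_l<k<J$ and $\lambda_k^2<(1-3\delta)\tau_l^2$. If there is no such $k$, put $k_{l+1}:=J$, and stage $l$ is the last one. The numbers $\tau_l^2$ decrease at least geometrically with ratio $1-3\delta$. Hence, for every $\xi>0$,
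\begin{equation}\label{eq:geom}
\sum_{l:\,\tau_l\ge\xi}\frac1{\tau_l^2}\le\frac1{3\delta\xi^2}.
\end{equation}
Let $\cU_l:=\cT^{k_{l+1}}\setminus\cT^{k_l}$ be the set of indices selected in stage $l$, and let $\cF_l:=\cU_l\setminus\cT$. The matrices $\mb Q_l:=\mb P_{\cT^{k_{l+1}}}-\mb P_{\cT^{k_l}}$ are orthogonal projections onto mutually orthogonal subspaces, so
\begin{equation}\label{eq:bessel}
\sum_l\|\mb Q_l\mb v\|^2\le\|\mb v\|^2 .
\end{equation}
In Steps 1--3 we fix $l$ and write $\cS:=\cT^{k_l}$, $\Gamma:=\Gamma^{k_l}$ and $\mb c:=\bPhi'\mb r^{k_l}$. Thus $\|\mb c\|_\infty=\tau_l$.

\emph{Step 1: reduction to the correlations at the start of the stage.} Apply the upper bound of Lemma~\ref{lem:energy} to the whole stage, and the lower bound to each of its iterations:
\[
\frac{\|\mb c_{\cU_l}\|^2}{1-\delta}\ge\|\mb r^{k_l}\|^2-\|\mb r^{k_{l+1}}\|^2\ge\sum_{k=k_l}^{k_{l+1}-1}\frac{\lambda_k^2}{1+\delta}\ge\frac{1-3\delta}{1+\delta}\,|\cU_l|\,\tau_l^2 .
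\]
Hence $\|\mb c_{\cU_l}\|^2\ge(1-5\delta)|\cU_l|\tau_l^2$. We also have $\|\mb c_{\cU_l}\|^2\le(|\cU_l|-|\cF_l|)\tau_l^2+\|\mb c_{\cF_l}\|^2$. Together these give
\begin{equation}\label{eq:s1}
|\cF_l|\le5\delta|\cU_l|+\frac{\|\mb c_{\cF_l}\|^2}{\tau_l^2}.
\end{equation}

\emph{Step 2: correlations of the wrong columns.} Since $\cF_l\subseteq\cT^{k_{l+1}}$, we have $\mb P_\cS^\perp\bPhi_{\cF_l}=\mb Q_l\bPhi_{\cF_l}$. So \eqref{eq:res} gives
\[
\mb c_{\cF_l}=\bPhi_{\cF_l}'\mb P_\cS^\perp\bPhi_\Gamma\mb x_\Gamma+\bPhi_{\cF_l}'\mb Q_l\mb v .
\]
The sets $\cF_l$, $\Gamma$ and $\cS$ are pairwise disjoint. By Lemma~\ref{lem:rip},
\begin{equation}\label{eq:s2}
\|\mb c_{\cF_l}\|^2\le2\delta^2\|\mb x_\Gamma\|^2+2(1+\delta)\|\mb Q_l\mb v\|^2 .
\end{equation}

\emph{Step 3: energy of the remaining signal.} Again by \eqref{eq:res} and Lemma~\ref{lem:rip},
\begin{equation}\label{eq:close}
\|\mb c_\Gamma-\mb x_\Gamma\|\le\delta\|\mb x_\Gamma\|+\sqrt{1+\delta}\,\|\mb v\|.
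\end{equation}
Let $E_l$ be the sum of $x_i^2$ over those $i\in\cT$ with $|x_i|\le2\tau_l$. If $|x_i|>2\tau_l$, then $|x_i|\le2|c_i-x_i|$, because $|c_i|\le\tau_l$. Consequently
\[
\|\mb x_\Gamma\|^2\le E_l+4\|\mb c_\Gamma-\mb x_\Gamma\|^2\le E_l+8\delta^2\|\mb x_\Gamma\|^2+8(1+\delta)\|\mb v\|^2 .
\]
As $8\delta^2\le1/9$ and $1+\delta\le10/9$, we obtain
\begin{equation}\label{eq:s3}
\|\mb x_\Gamma\|^2\le\tfrac98E_l+10\|\mb v\|^2 .
\end{equation}

\emph{Step 4: summation over the stages.} By \eqref{eq:geom} with $\xi=|x_i|/2$, each entry of the signal contributes a bounded amount, whatever its size:
\begin{equation}\label{eq:s4}
\sum_l\frac{E_l}{\tau_l^2}=\sum_{i\in\cT}x_i^2\sum_{l:\,\tau_l\ge|x_i|/2}\frac1{\tau_l^2}\le\frac{4K}{3\delta}.
\end{equation}
Insert \eqref{eq:s2} and \eqref{eq:s3} into \eqref{eq:s1} and sum over $l$. Using $\tau_l\ge\tau$, \eqref{eq:geom}, \eqref{eq:bessel} and \eqref{eq:s4}, we get
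\begin{align*}
N&\le5\delta J+\frac{9\delta^2}4\sum_l\frac{E_l}{\tau_l^2}+20\delta^2\|\mb v\|^2\sum_l\frac1{\tau_l^2}+\frac{2(1+\delta)}{\tau^2}\sum_l\|\mb Q_l\mb v\|^2\\
&\le5\delta J+3\delta K+\left(2+\frac{26\delta}3\right)\frac{\|\mb v\|^2}{\tau^2}.
\end{align*}
The last bracket is less than $3$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:approx}}
Let $\delta:=\delta_{2K}$. Since $\err\le1$, we may assume $\delta\le1/9$. We show that $N:=|\cT^K\setminus\cT|=|\Gamma^K|$ satisfies
\begin{equation}\label{eq:count2}
N\le8\delta K+\frac{12\|\mb v\|^2}{x_{\min}^2}.
\end{equation}
If $\lambda_k\ge x_{\min}/2$ for all $k<K$, this is Proposition~\ref{prop:count} with $J=K$ and $\tau=x_{\min}/2$.

Otherwise, choose $k<K$ with $\lambda_k<x_{\min}/2$, and put $s:=|\Gamma^k|\ge N$. By \eqref{eq:res} and Lemma~\ref{lem:rip},
\[
\tfrac12\sqrt s\,x_{\min}\ge\|\bPhi_{\Gamma^k}'\mb r^k\|\ge(1-\delta)\sqrt s\,x_{\min}-\sqrt{1+\delta}\,\|\mb v\|.
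\]
It follows that
\[
N\le s\le\frac{1+\delta}{(1/2-\delta)^2}\cdot\frac{\|\mb v\|^2}{x_{\min}^2}\le\frac{8\|\mb v\|^2}{x_{\min}^2},
\]
so \eqref{eq:count2} holds in this case too. Now divide \eqref{eq:count2} by $K$, and use \eqref{eq:snrmar} and $12(1+\delta)\le14$. This gives \eqref{eq:approx}.

\subsection{Proof of Theorem~\ref{thm:iter}}
Let $N:=\lceil\varepsilon K\rceil$ and $\delta:=\delta_{K+N}<1/13$. Run OMP until $\cT\subseteq\cT^k$ for the first time. Suppose that an $N$th wrong selection occurs during this run, at iteration $J$. Then $J\le K+N$. For $k<J$ the set $\Gamma^k$ is nonempty, and Lemma~\ref{lem:rip} gives $\|\bPhi_{\Gamma^k}'\mb r^k\|\ge(1-\delta)\|\mb x_{\Gamma^k}\|>0$. So Proposition~\ref{prop:count} applies with $\tau=\min_{k<J}\lambda_k$, and yields $N\le\delta(8K+5N)$. But then
\[
\delta\ge\frac N{8K+5N}\ge\frac\varepsilon{8+5\varepsilon},
\]
contrary to the hypothesis. The run therefore ends at some $k\le K+N-1<(1+\varepsilon)K$. At that point $\cT\subseteq\cT^k$ and $\bPhi_{\cT^k}$ has full column rank, so $\mb x^k=\mb x$.

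\section{Conclusion}\label{sec:con}
For exact support recovery with OMP, the worst-case thresholds on $\sqrt{\SNR\cdot\MAR}$ and on $x_{\min}/\|\mb v\|$ are $\Theta_K$ and $\Lambda_K$. For approximate recovery with large $K$, the worst-case error rate has order $\delta_{2K}+1/(\SNR\cdot\MAR)$, as long as this quantity is at most one. Without noise, and for small $\delta_{2K}$ and large $K$, the worst-case number of extra iterations has order $\delta_{2K}K$.

Three questions remain open. First, the absolute constants in Section~\ref{sec:approx} are not optimized. Second, our $K_0(\delta)$ is exponential in $1/\delta$, so smaller error rates are not excluded for moderate $K$. Third, our extremal matrices do not in general have unit columns. All our guarantees hold for column-normalized matrices, but the exact thresholds for that subclass may be lower.

\appendices

\section{Proof of Theorem~\ref{thm:nec}}\label{app:nec}

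It is enough to find failing instances for which the relevant quantity is arbitrarily close to the threshold. Indeed, appending a zero row to $\bPhi$ and placing noise in that row increases $\|\mb v\|$ by any desired amount, and changes no correlation.

\emph{A failing block.} Fix $1\le s\le K$. Let $\mb z:=(1,\dots,1,0)'\in\mathbb R^{s+1}$ and $\mb u:=\mb z/\sqrt s$, and define $\mb a,\mb b$ by \eqref{eq:ab}. Let $\mb R$ be a symmetric matrix that acts as a reflection on the plane spanned by $\mb a$ and $\mb b$, and vanishes on its orthogonal complement. Put $\mb G:=\mb I+\delta\mb R$ and $\mb B:=\mb G^{1/2}$. Then $\|\mb G-\mb I\|=\delta$ and $\mb a'\mb G\mb u\ge1/\sqrt{s+1}-\delta>0$.

Consider the matrix $\mb B$, the signal $\mb z$ and the noise $\mb w_\nu:=-\nu\mb B\mb a$. The vector of initial correlations lies in the plane, so we may write
\[
\mb B'(\mb B\mb z+\mb w_\nu)=\mb G(\mb z-\nu\mb a)=\alpha\mb a+\beta\mb b .
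\]
The coefficient $\alpha$ vanishes at $\nu_0:=\mb a'\mb G\mb z/\mb a'\mb G\mb a>0$ and is negative for $\nu>\nu_0$. At $\nu_0$ we have $\beta\,\mb b'\mb z=\|\mb B(\mb z-\nu_0\mb a)\|^2>0$ and $\mb b'\mb z>0$, so $\beta>0$. Thus $\alpha<0<\beta$ for $\nu$ slightly larger than $\nu_0$. For such $\nu$, the first $s$ correlations equal $(\beta-|\alpha|/\sqrt s)/\sqrt{s+1}$, and the last equals $(\beta+\sqrt s\,|\alpha|)/\sqrt{s+1}$. The wrong index is therefore the unique maximizer in absolute value. The limiting noise level is
\begin{equation}\label{eq:w0}
\|\mb w_{\nu_0}\|=\sqrt s\,\frac{\mb a'\mb G\mb u}{\sqrt{\mb a'\mb G\mb a}}.
\end{equation}

\emph{The terms $A_s$.} Let $t$ attain the maximum in \eqref{eq:A}, and choose
\[
\mb R:=t(\mb a\mb a'-\mb b\mb b')-\sqrt{1-t^2}\,(\mb a\mb b'+\mb b\mb a').
\]
Then \eqref{eq:w0} equals $1/A_s$. For large $M$, put
\[
\bPhi:=\begin{bmatrix}\sqrt{1+\delta}\,\mb I_{K-s}&\mb0\\\mb0&\mb B\end{bmatrix},\qquad
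\mb x:=\begin{bmatrix}M\mb1\\\mb z\end{bmatrix},\qquad
\mb v:=\begin{bmatrix}\mb0\\\mb w_\nu\end{bmatrix},
\]
where $\mb1$ is the all-ones vector. Here $\delta_{K+1}=\delta$ and $x_{\min}=1$. OMP first selects the $K-s$ large entries, which leaves the second block of the residual unchanged. It then selects the wrong index.

As $\nu\downarrow\nu_0$, we have $x_{\min}/\|\mb v\|\to A_s$. The choices $s=1$ and $s=K$ prove the statement about $\Lambda_K$.

If $s<K$, then $\|\bPhi\mb x\|^2/\|\mb x\|^2\to1+\delta$ as $M\to\infty$. By the identity in \eqref{eq:snrmar}, $\sqrt{\SNR\cdot\MAR}$ then comes arbitrarily close to $\sqrt{K(1+\delta)}\,A_s$. For $K\ge2$, the choices $s=1$ and $s=K-1$ account for the second term of $\Theta_K$.

\emph{The term $W_K$.} Take $s=K$, $\bPhi=\mb B$, $\mb x=\mb z$ and $\mb v=\mb w_\nu$. Let $\mb R$ be the reflection that interchanges the unit vectors $\mb a$ and $-\mb u$. With $\gamma=1/\sqrt{K+1}$,
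\[
\mb a'\mb G\mb a=\mb u'\mb G\mb u=1-\gamma\delta,\qquad\mb a'\mb G\mb u=\gamma-\delta .
\]
We have $\MAR=1$ and $\|\bPhi\mb x\|^2=K(1-\gamma\delta)$. By \eqref{eq:w0}, $\sqrt{\SNR}\to(1-\gamma\delta)/(\gamma-\delta)=W_K$ as $\nu\downarrow\nu_0$. This accounts for the first term of $\Theta_K$.

\section{Proof of Lemma~\ref{lem:A}}\label{app:A}

Fix $t$ and put $\xi=\sqrt s$. The reciprocal of the fraction maximized in \eqref{eq:A} is
\[
\frac{\xi}{\sqrt{1+\xi^2}}\cdot\frac{1+\delta t-\delta\xi\sqrt{1-t^2}}{\sqrt{1+\delta t}}.
\]
Both factors are positive and concave in $\xi\in[1,\sqrt r\,]$. The product is therefore log-concave, and attains its minimum at an endpoint. So the fraction is at most $\max\{A_1,A_r\}$ for every $t$, and $A_s\le\Lambda_r$.

For \eqref{eq:Abounds}, put $d:=\sqrt{s+1}\,\delta<1$ and
\[
\alpha:=\frac{\sqrt{s(1-t^2)}-t}{\sqrt{s+1}},\qquad\beta:=\frac{\sqrt{1-t^2}+\sqrt s\,t}{\sqrt{s+1}}.
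\]
Then $\alpha^2+\beta^2=1$ and $t=(\sqrt s\,\beta-\alpha)/\sqrt{s+1}$. The fraction in \eqref{eq:A} becomes
\[
f(t)=\frac1{1-d\alpha}\sqrt{1+\frac{1-d\alpha}s+\frac{d\beta}{\sqrt s}} .
\]
At $t=-1/\sqrt{s+1}$ we have $\alpha=1$ and $\beta=0$. The lower bound follows from $\sqrt{1+w}\ge1+(\sqrt2-1)w$, valid for $0\le w\le1$.

For the upper bound, let $M:=1/(1-d)+1/(8s)$. By the Cauchy--Schwarz inequality,
\[
d\left(M\alpha+\frac\beta{2\sqrt s}\right)\le d\sqrt{M^2+\frac1{4s}}\le dM+\frac1{8sM}\le dM+\frac{1-d}{8s}=M-1 .
\]
That is, $1+d\beta/(2\sqrt s)\le M(1-d\alpha)$. Using $\sqrt{1+w}\le1+w/2$, we conclude that
\[
f(t)\le\frac1{2s}+\frac{1+d\beta/(2\sqrt s)}{1-d\alpha}\le\frac1{2s}+M=\frac1{1-d}+\frac5{8s}.
\]

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We build a triangular matrix on which OMP selects one wrong column for every $p$ correct ones, with $p$ of order $1/\delta$. The construction uses a triangular Toeplitz matrix with harmonic entries, whose antisymmetric part is much smaller in norm than the matrix itself. This is the classical example behind the unboundedness of triangular truncation; cf.~\cite{kp}.

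\emph{Construction.} Let $p:=\lceil7/\delta\rceil$, so that $p\ge8$ and $p+1\le9/\delta$. Let $\beta:=1-1/p$. Choose $L$ with $H_L:=\sum_{d=1}^L1/d\ge120p$. Put $h_d:=1/(dH_L)$ for $1\le d\le L$ and $h_d:=0$ for $d>L$, so that $\sum_dh_d=1$. Let $K\ge K_0(\delta):=p(p+1)L$ and $M:=\lfloor K/p\rfloor$. We first construct an example of sparsity $Mp$.

Label the standard basis of $\mathbb R^{M(p+1)}$ as $\mb e_b$ and $\mb g_{b,i}$, where $1\le b\le M$ and $1\le i\le p$. We call $b$ the block number. Put $\mb g_b:=p^{-1/2}\sum_i\mb g_{b,i}$ and $\mb g_0:=\mb0$. Let $\omega_b:=1$ for $b<M$ and $\omega_M:=\beta$. Define a square matrix $\bPhi_0$ by its columns
\begin{align}
\psi_b:=\bPhi_0\mb e_b&=\mb e_b-\frac\beta{\sqrt p}\sum_{d=1}^{b-1}h_d\,\mb g_{b-d},\label{eq:psi}\\
\phi_{b,i}:=\bPhi_0\mb g_{b,i}&=\omega_b\,\mb g_{b,i}-p^{-3/2}\mb g_{b-1}+\frac\beta p\sum_{d=1}^{b-1}h_d\,\mb e_{b-d}.\label{eq:phi}
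\end{align}
The signal has coefficient one on each $\phi_{b,i}$ and zero on each $\psi_b$. Summing \eqref{eq:phi} gives
\begin{equation}\label{eq:y}
\langle\mb y,\mb g_{b,i}\rangle=\beta,\qquad\langle\mb y,\mb e_b\rangle=\beta\sum_{d=1}^{M-b}h_d .
\end{equation}
The second quantity lies in $[0,\beta]$, and equals $\beta$ when $b\le M-L$.

\emph{Isometry constant.} Write $\bPhi_0=\mb I+\mb Z+\mb D$, where $\mb Z$ collects the terms containing $h_d$. The matrix $\mb D$ is the sum of $-p^{-1}\sum_b\mb g_{b-1}\mb g_b'$ and $-p^{-1}\sum_i\mb g_{M,i}\mb g_{M,i}'$, so $\|\mb D\|\le2/p$. The matrix $\mb Z$ vanishes on the orthogonal complement of the orthonormal system $\mb e_1,\dots,\mb e_M,\mb g_1,\dots,\mb g_M$. In that system it is represented by
\[
\frac\beta{\sqrt p}\begin{bmatrix}\mb0&\mb H\\-\mb H&\mb0\end{bmatrix},
\]
where $\mb H$ is the strictly upper triangular Toeplitz matrix with $h_d$ on its $d$th superdiagonal. Since $\|\mb H\|\le\sum_dh_d=1$, we have $\|\mb Z\|\le p^{-1/2}$. The norm of a Toeplitz matrix is at most the maximum modulus of its symbol, so
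\[
\|\mb Z+\mb Z'\|\le\|\mb H-\mb H'\|\le\frac2{H_L}\sup_{0<\theta\le\pi}\left|\sum_{d=1}^L\frac{\sin d\theta}d\right|\le\frac{2(1+\pi)}{H_L}.
\]
For the last step, the terms with $d\le1/\theta$ contribute at most $1$. By summation by parts, the others contribute at most $\theta/\sin(\theta/2)\le\pi$. Using $p\ge8$, we obtain
\begin{align}
\|\bPhi_0'\bPhi_0-\mb I\|&\le\|\mb Z+\mb Z'\|+2\|\mb D\|+(\|\mb Z\|+\|\mb D\|)^2\nonumber\\
&\le\frac1p\left(\frac9{120}+4+\Big(1+\frac2{\sqrt8}\Big)^2\right)<\frac7p\le\delta .\label{eq:gram}
\end{align}

\emph{Correlations.} For $b\le M-L$, call a set of columns \emph{$b$-regular} if it consists of all columns of blocks $1,\dots,b-1$, together with either nothing else, or $\psi_b$ and at most $p-1$ of the $\phi_{b,i}$. Each column is a nonzero multiple of its own basis vector plus a combination of basis vectors from earlier blocks. Hence a $b$-regular set spans the same space as the corresponding basis vectors. Its residual $\mb r$ is $\mb y$ with those coordinates set to zero.

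By \eqref{eq:psi}--\eqref{eq:y}, every unselected column of block $b$ has correlation exactly $\beta$ with $\mb r$. We claim that every column of a block $j>b$ has absolute correlation strictly less than $\beta$. Note that all coordinates of $\mb r$ lie in $[0,\beta]$, and that $\langle\mb g_{j-1},\mb r\rangle>0$.
\begin{itemize}
\item For $\psi_j$, the first term of \eqref{eq:psi} contributes a number in $[0,\beta]$, and the second a number in $[-\beta^2,0)$. The correlation lies in $[-\beta^2,\beta)$.
\item For $\phi_{j,i}$, the correlation is at least $\beta^2-\beta/p>0$, and the first term of \eqref{eq:phi} contributes at most $\beta$. If no column of block $j-1$ has been selected, the second term contributes $-\beta/p$ and the third at most $\beta^2/p$. Otherwise $j=b+1$ and $\psi_b$ has been selected, so the second contribution is negative and the third is zero. In both cases the total is less than $\beta$.
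\end{itemize}
This proves the claim.

\emph{The run of OMP.} Multiply every $\psi_b$ by $1+\eta$, where $\eta>0$. This changes neither $\mb y$ nor any span. There are finitely many regular sets, so for small $\eta$ the strict inequalities in the claim and in \eqref{eq:gram} persist, and $(1+\eta)\beta<1$. By induction, for $b=1,\dots,M-L$ in turn, OMP selects $\psi_b$ and then the $p$ columns $\phi_{b,i}$ in some order. Since $M\ge(p+1)L$, this describes at least $(M-L)(p+1)\ge Mp$ iterations.

Finally, take the direct sum with an identity matrix of size $K-Mp$, and give the new columns coefficient one. The signal now has $K$ unit entries, and the matrix still satisfies $\|\bPhi'\bPhi-\mb I\|\le\delta$. The new columns have correlation one and are selected first. The next $Mp$ iterations proceed as above. Since $Mp>K-p\ge9K/10$, the number of wrong indices in $\cT^K$ is at least
\[
\frac{Mp}{p+1}\ge\frac{9K}{10}\cdot\frac\delta9=\frac{\delta K}{10}.
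\]
Recovering $\mb x$ requires all $K$ correct indices to be selected as well, and so takes at least $(1+\delta/10)K$ iterations.

\end{document}
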